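# Self-Crossings, Avoided Crossings, and Selberg Zeros in the Hadamard-Gutzwiller Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the self-crossings and avoided crossings of periodic orbits on an arbitrary closed hyperbolic surface. Their generating Dirichlet series is shown to continue to $\mathrm{Re}\,s>1/2$, with at most double poles, all at zeros of Selberg's zeta function. The leading pole gives the mean densities of crossing angles and of both kinds of avoided-crossing widths. Each density consists of a term of order $L^2$, a term of order $L$, and an exponentially small remainder, whose exponent is optimal for smooth averages. The logarithmic small-angle correction holds down to the smallest possible angles. The term of order $L$ is an explicit sum over the quantum levels and determines them. For the total number of self-crossings it reduces to the Euler-Selberg constant.

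## I. INTRODUCTION

Free motion on a closed surface of curvature $-1$ is a standard test of periodic-orbit theory, because Selberg's trace formula ties its orbits exactly to its quantum levels. That formula does not say how often an orbit meets itself. Sieber and Richter [1,2] showed that such information governs the first off-diagonal term of the spectral form factor. The decisive quantity is a correction of relative order $1/L$ to the number of crossings in orbits of length $L$.

Braun, Heusler, Müller, and Haake [3] studied this correction in detail. Starting from Sieber's orbit sum for loops [2], they obtained the density of crossing angles $\epsilon$ on a surface of area $\mathcal A$,

$$P(\epsilon|L)\approx\frac{L\sin\epsilon}{\pi\mathcal A}\Big(\frac L2-2\ln\frac{c}{2\sin(\epsilon/2)}\Big).\tag{1.1}$$

They found the density of antiparallel avoided crossings of width $\delta$ to be the same expression with hyperbolic sines. The derivation rests on ergodic assumptions and numerical checks and comes without an error term. It also replaces an angle-dependent orbit sum by the constant $c$.

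Rigorous work has since established the existence of partner orbits [4] and the $L^2\sin\epsilon$ law [5,6]. Lalley [7] proved that the number of self-crossings fluctuates from orbit to orbit at order $L$. Exponential error terms are known for the equidistribution of orbits [8] and of intersections between two independent families of orbits [9]. Exact or meromorphic descriptions exist for arcs joining two *fixed* orbits [10,11]. To our knowledge, none of these approaches gives the term of order $L$ for self-encounters, or a continuation of their generating series.

In the present paper we

1. continue that series and locate its poles;
2. prove two-term formulas for crossings and for both kinds of avoided crossings, with optimal remainder;
3. extend them uniformly to angles as small as $e^{-L/4}$;
4. express the term of order $L$ through the quantum levels, which shows that the avoided-crossing formula of [3] needs correction at large widths.

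One consequence concerns the number $i(\gamma)$ of self-crossings of an oriented primitive orbit $\gamma$:

$$\sum_{\ell_\gamma\le L}i(\gamma)=\frac{(L+2E-3)\,e^L}{\pi\mathcal A}+O\big(e^{(1-\eta_0)L}\big).\tag{1.2}$$

Here $\eta_0>0$, and $E$ is the constant term at $s=1$ of the logarithmic derivative of Selberg's zeta function.

The description of an encounter by two matrices is taken from [3]. Continuing a Poincaré series by a resolvent is Selberg's device [12]. The splitting in Sect. IV C is Hoeffding's decomposition, in the spirit of [7]. All our statements concern averages over orbits in constant curvature, and we do not optimize $\eta_0$.

## II. THE HADAMARD-GUTZWILLER MODEL

### A. Orbits and levels

Let $\Gamma$ be a cocompact torsion-free subgroup of $G=PSL(2,\mathbb R)$, and let the surface $\Gamma\backslash\mathbb H$ have area $\mathcal A$. Haar measure is normalized so that $\Gamma\backslash G$ has volume $V=2\pi\mathcal A$ (Appendix A). We write

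$$a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad \bar n(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad d(u)=\begin{pmatrix}1&0\\0&u\end{pmatrix}.$$

Sums over $\gamma$ run over oriented primitive orbits, and sums over $\{A\}$ over nontrivial conjugacy classes of $\Gamma$. A class has length $\ell_A$ and primitive length $\ell_A^0$. The shortest length is $\ell_*$. The Laplace eigenvalues, in increasing order, are $\lambda_j=s_j(1-s_j)$, with $s_j=\frac12+ir_j$, $\mathrm{Re}\,s_j\ge\frac12$ and $s_0=1$. We set $\theta=\mathrm{Re}\,s_1<1$. The symbol $\eta_0$ denotes a positive constant that may change between formulas, and $\eta>0$ is arbitrarily small.

Besides the mixing of the geodesic flow, we use three standard facts [13,14].

* The prime geodesic theorem states that $\sum_{\ell_A\le T}\ell_A^0=e^T+O(e^{(1-\eta_0)T})$.
* The function $Z'/Z(s)=\sum_{\{A\}}\ell_A^0e^{-s\ell_A}/(1-e^{-\ell_A})$ is meromorphic. Its poles in $\mathrm{Re}\,s>0$ are simple and lie at the zeros $s_j$, $1-s_j$ of $Z$. Near $s=1$ it equals $(s-1)^{-1}+E+O(s-1)$.
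* The space $L^2(\Gamma\backslash G)$ is a discrete sum of irreducible representations. The Casimir operator $\Omega$ has eigenvalues $s_j(s_j-1)$ and $p(p-1)$, $p=1,2,\dots$. The latter belong to the discrete series, whose matrix coefficients lie in $L^2(G)$.

### B. Encounters as pairs of matrices

An *encounter* of $\gamma$ is an unordered pair of distinct lifts of $\gamma$ to $\mathbb H$, taken modulo $\Gamma$. As in [3], we label it by

$$F=\begin{cases}\sin^2(\epsilon/2)&\text{for a crossing, with angle }\pi-\epsilon\text{ between the velocities},\\ -\sinh^2(\delta/2)&\text{for an antiparallel avoided crossing of width }\delta,\\ \cosh^2(\delta/2)&\text{for a parallel avoided crossing of width }\delta.\end{cases}$$

Distinct lifts never share an endpoint, so $F\ne0,1$.

Let $N_\gamma(\chi)$ be the sum of $\chi(F)$ over all encounters of $\gamma$. In particular, $i(\gamma)=N_\gamma(1_{[0,1]})$. For bounded $\chi$ of compact support we have $N_\gamma(\chi)=O(\ell_\gamma^2)$, because two unit arcs of $\gamma$ can come within a bounded distance in only boundedly many ways. The generating series

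$$\mathcal D_\chi(s)=\sum_\gamma\sum_{k\ge1}k\,N_\gamma(\chi)\,e^{-sk\ell_\gamma}\tag{2.1}$$

therefore converges for $\mathrm{Re}\,s>1$. Its part with $k\ge2$ converges for $\mathrm{Re}\,s>1/2$.

Every element of $G$ with four nonzero entries is uniquely of the form $a_\tau h\,a_t$, where

$$h_{11}=\sqrt{|F|},\quad h_{12}=\iota\sqrt{|F-1|},\quad h_{11}h_{22}=F,\quad h_{12}h_{21}=F-1,\quad\iota=\pm1.$$

In the three cases above, $h$ is respectively a rotation, a half-turn, or a translation perpendicular to the imaginary axis. That axis and its image under $h$ have the label $F$.

Suppose that $AB$ is hyperbolic and that its axis shares no endpoint with its image under $B$. Then, uniquely,

$$A=g\,a_{t_1}h^{-1}g^{-1},\qquad B=g\,h\,a_{t_2}g^{-1},\qquad L=t_1+t_2>0.\tag{2.2}$$

Here $L$ is the length of $AB$, and $t_1,t_2$ are signed loop lengths. Exchanging $A$ and $B$ exchanges $t_1$ and $t_2$ and preserves $F$. The traces $x,y,z$ of $A,B,AB$ satisfy

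$$x^2=2|F|\cosh t_1+2F,\qquad y^2=2|F|\cosh t_2+2F,\qquad z=2\cosh(L/2),\tag{2.3}$$

$$F=\frac{xyz-x^2-y^2}{z^2-4},\qquad 1-F=\frac{\mathrm{Tr}\,[A,B]-2}{z^2-4},\tag{2.4}$$

where $[A,B]$ is the group commutator. For hyperbolic $A$ and $B$, and hence for pairs from $\Gamma$, Eq. (2.3) gives

$$|F|\,e^{|t_1|}>1,\qquad |F|\,e^{|t_2|}>1.\tag{2.5}$$

Put $t_0=\min(1,\ell_*/4)$. Choose a smooth increasing step $\sigma$ with $\sigma(t)+\sigma(-t)=1$ and $\sigma(t)=1$ for $t\ge t_0$. Choose also a smooth $\kappa(L)$ that vanishes for $L\le2t_0$ and equals 1 for $L\ge3t_0$. Then

$$2\mathcal D_\chi(s)=\sum_{(A,B)}\Phi(A,B),\qquad\Phi=\chi(F)\,e^{-sL}\sigma(t_1)\sigma(t_2)\kappa(L),\tag{2.6}$$

where the sum is over pairs (2.2) from $\Gamma$ modulo simultaneous conjugation.

To see this, fix $AB=C^k$ with $C$ primitive of length $\ell_\gamma$. Each encounter corresponds to two double cosets $\langle C\rangle B^{\pm1}\langle C\rangle$, which are distinct because $\Gamma$ has no torsion. Modulo conjugation, a double coset consists of the elements $BC^n$, $n\in\mathbb Z$, and the index $n$ shifts $t_2$ by $n\ell_\gamma$. For $L\ge2t_0$,

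$$\sigma(t)\,\sigma(L-t)=\sigma(t)-\sigma(t-L),\tag{2.7}$$

so the sum over $n$ telescopes to $k$.

## III. STATISTICS OF CROSSINGS AND AVOIDED CROSSINGS

### A. Generating series

Call $\chi$ *admissible* if it has compact support and is smooth on each of $(-\infty,0]$, $[0,1]$ and $[1,\infty)$. Jumps at 0 and 1 are allowed. Let $\|\chi\|_N$ be the largest of the three $C^N$ norms. Define

$$W_A(F)=\frac{\ell_A^0}{2\sinh(\ell_A/2)\sqrt{4\cosh^2(\ell_A/2)-4F}},$$

with $W_A=0$ where the radicand is not positive, and put

$$\phi(F)=\lim_{T\to\infty}\Big[\sum_{\ell_A\le T}W_A(F)-T\Big],\qquad\Theta(F)=\ln|F|+\phi(F).\tag{3.1}$$

Since $W_A=\ell_A^0e^{-\ell_A}(1+O(e^{-\ell_A}))$, the prime geodesic theorem shows that the limit exists and is approached exponentially fast. For $0<F<1$, this orbit sum appears heuristically in [2,3]. Finally, let

$$\mathcal R_\eta=\{s:\ \tfrac12+\eta\le\mathrm{Re}\,s\le\tfrac32,\ |s-s_j|\ge\eta\text{ for all }j\}.$$

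**Theorem.** *Let $\chi$ be admissible.*

*(a) The series $\mathcal D_\chi$ continues meromorphically to $\mathrm{Re}\,s>1/2$. Its poles there are at most double and lie among the finitely many real $s_j>1/2$. On $\mathcal R_\eta$ it is $O\big((1+|s|)^N\|\chi\|_N\big)$ for some $N$, uniformly for $\chi$ supported in a fixed interval.*

*(b) Its principal part at $s=1$ is*

$$\frac1{\pi\mathcal A}\int\chi(F)\Big[\frac1{(s-1)^2}+\frac{2\Theta(F)}{s-1}\Big]dF.\tag{3.2}$$

*(c) If $\chi$ vanishes near 0 and 1, then $\mathcal D_\chi$ continues to all of $\mathbb C$, with poles among $s_j-n$ and $1-s_j-n$, $n=0,1,\dots$.*

*(d) Let $\chi(F)=w(e^mF)$, with $w\in C_c^\infty(\mathbb R\setminus\{0\})$ fixed and $m$ large. On $\mathcal R_\eta$, uniformly in $m$, we have $\mathcal D_\chi=O\big(e^{m(1-2\mathrm{Re}\,s)}(1+|s|)^N\big)$. Moreover,*

$$\lim_{m\to\infty}e^{m(2s-1)}\mathcal D_\chi(s)=\frac{Y(s)^2}{\pi\mathcal A}\int w(v)|v|^{2s-2}dv,\qquad Y(s)=\sum_{\{A\}}\frac{\ell_A^0\,[2\cosh(\ell_A/2)]^{1-2s}}{2\sinh(\ell_A/2)},\tag{3.3}$$

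*locally uniformly in $\mathrm{Re}\,s>0$ away from the zeros of $Z$.*

Termwise comparison shows that $Y-Z'/Z$ is holomorphic for $\mathrm{Re}\,s>0$, which continues $Y$. Given a zero of $Z$ in that half-plane, choose $w$ so that the integral in (3.3) does not vanish there. By Cauchy's formula, the zero is then a pole of $\mathcal D_\chi$ of order at least two for all large $m$. The poles allowed by (a) thus actually occur.

The theorem is proved in Sects. IV and V. We first draw its consequences.

### B. Mean densities

Take $f\in C_c^\infty(\mathbb R)$ and put $\hat f(s)=\int f(t)e^{st}dt$. Integrate $\hat f(s)e^{sL}\mathcal D_\chi(s)/2\pi i$ along $\mathrm{Re}\,s=3/2$ and move the contour to $\mathrm{Re}\,s=\theta+\eta$. This gives

$$\sum_{\gamma,k}kN_\gamma(\chi)f(k\ell_\gamma-L)=\frac1{\pi\mathcal A}\iint f(t-L)\,e^t\chi(F)\,[t+2\Theta(F)]\,dF\,dt+O\big(e^{(\theta+\eta)L}\big).\tag{3.4}$$

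The repetitions $k\ge2$ contribute only $O(L^2e^{L/2})$. If $\lambda_1\ge1/4$, then $\theta=1/2$ and the remainder has square-root size.

The exponent $\theta$ cannot be lowered. Otherwise a Laplace transform in $L$ would make every $\mathcal D_\chi$ holomorphic at $s_1$, contrary to (3.3).

Orbits have density $e^t/t$ in length. In the averaged sense of (3.4), the densities per orbit are therefore

$$\begin{aligned}P(\epsilon|L)&=\frac{L\sin\epsilon}{2\pi\mathcal A}\Big[L+2\Theta\big(\sin^2\tfrac\epsilon2\big)\Big],\\ P^a(\delta|L)&=\frac{L\sinh\delta}{2\pi\mathcal A}\Big[L+2\Theta\big(-\sinh^2\tfrac\delta2\big)\Big],\\ P^p(\delta|L)&=\frac{L\sinh\delta}{2\pi\mathcal A}\Big[L+2\Theta\big(\cosh^2\tfrac\delta2\big)\Big].\end{aligned}\tag{3.5}$$

The superscripts mean antiparallel and parallel. No further powers of $L$ occur.

For $\chi(F)=w(e^mF)$, part (d) sharpens the remainder in (3.4) to

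$$O\big(e^{L-m}\,e^{-(1-\theta-\eta)(L-2m)}\big),\tag{3.6}$$

uniformly in $m$. For nonnegative, nonzero $f$ and $w$, the main term has size $e^{L-m}(L-2m+O(1))$. The logarithmic correction is thus valid whenever $L-2m\to\infty$, that is, whenever $\epsilon\,e^{L/4}\to\infty$. This is the full range. Indeed, every encounter has a representative with $0\le t_2<L$, and (2.5) then forces $|F|>e^{-L/2}$.

Sharp cutoffs follow by enclosing them between smooth ones with transitions of width $\Delta$. Summing (3.4) over unit windows gives an error $O(\Delta^{-N'}e^{(\theta+\eta)L})$ for some $N'$. The upper and lower main terms differ by $O(\Delta^{1/2}Le^L)$, since $\Theta$ has only logarithmic and inverse-square-root singularities. With $\Delta$ a small power of $e^{-L}$ we obtain, for every bounded interval $I$,

$$\sum_{\ell_\gamma\le L}N_\gamma(1_I)=\frac{e^L}{\pi\mathcal A}\int_I[L-1+2\Theta(F)]\,dF+O\big(e^{(1-\eta_0)L}\big).\tag{3.7}$$

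For $I=[0,1]$ we use $\int_0^1W_A\,dF=\ell_A^0/(e^{\ell_A}-1)$, which is the summand of $Z'/Z$ at $s=1$. Abel summation gives $\int_0^1\phi\,dF=E$, while $\int_0^1\ln F\,dF=-1$. This proves (1.2), and the mean number of self-crossings is

$$\langle i\rangle_L=\frac{L^2+2(E-1)L}{\pi\mathcal A}.$$

## IV. SUMS OVER TWO LOOPS

### A. One loop

Let $\mathbb P$ be the projective space of nonzero real $2\times2$ matrices. The group $G$ is its open part $\det>0$, and long loops lie near the boundary $\det=0$. For $\psi\in C^\infty(\mathbb P)$ put $\psi_s(M)=\|M\|^{-2s}\psi([M])$, with the Euclidean norm. Elements of $G$ are represented with determinant 1. Define

$$T_s\psi(g,g')=\sum_{A\in\Gamma}\psi_s(g^{-1}Ag'),\qquad T_s^0\psi=\frac1V\int_G\psi_s(M)\,dM.$$

There are $O(R^2)$ elements of $\Gamma$ with norm below $R$, and invariant derivatives preserve homogeneity. Hence $T_s\psi$ is a smooth function on $(\Gamma\backslash G)^2$ for $\mathrm{Re}\,s>1$.

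**Lemma.** *The operator $T_s$ continues meromorphically to $\mathbb C$, with poles among $s_j-n$ and $1-s_j-n$. Those in $\mathrm{Re}\,s>1/2$ are simple. On $\mathcal R_\eta$,*

$$\sup|T_s\psi|=O\big((1+|s|)^N\|\psi\|_{C^N}\big).$$

*The difference $T_s-T_s^0$ is holomorphic at $s=1$.*

*Proof.* Let $\mathcal E=\sum M_{ij}\partial_{ij}$ be the Euler operator on matrix space, and put $\Box=\partial_{11}\partial_{22}-\partial_{12}\partial_{21}$. Capelli's identity reads

$$\Omega=\tfrac{\mathcal E}2\big(\tfrac{\mathcal E}2+1\big)-(\det M)\,\Box.$$

We have $\Box\psi_s=(\Box_s\psi)_{s+1}$, where $\Box_s$ is a second-order operator on $\mathbb P$ depending polynomially on $s$. With $\Omega$ acting on $g'$, it follows that

$$T_s\psi=\big[s(s-1)-\Omega\big]^{-1}\,T_{s+1}\Box_s\psi.\tag{4.1}$$

The resolvent is meromorphic, since the spectrum of $\Omega$ is a discrete subset of $\mathbb R$. It commutes with invariant derivatives, so its $L^2$ bound holds in every Sobolev norm. Equation (4.1) therefore continues $T_s$ to $\mathrm{Re}\,s>0$, and iteration continues it to $\mathbb C$.

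The discrete series can add poles only at integers. Those above 1 are excluded by convergence, and the others have the form $s_0-n$. On $\mathcal R_\eta$ the number $s(s-1)$ stays at a positive distance from the spectrum. Sobolev embedding then gives the stated bound.

As a function of $g'$, the residue at $s=1$ lies in the kernel of $\Omega$. That kernel consists of the constants and the discrete series with $p=1$. The projection of $T_s\psi$ onto the constants is $T_s^0\psi$. If $f_1$ is smooth and $f_2$ lies in a discrete-series representation, then

$$\iint T_s\psi(g,g')f_1(g)f_2(g')\,dg\,dg'=\int_G\psi_s(M)\Big[\int_{\Gamma\backslash G}f_1(g)f_2(gM)\,dg\Big]dM.$$

The bracket lies in $L^2(G)$, and so does $\psi_s$ for $\mathrm{Re}\,s>1/2$. The discrete series thus contributes no residue. ∎

### B. Two loops

Call a function on $G\times G$ a *symbol* if it equals $\|A\|^{-2s}\|B\|^{-2s}$ times a smooth function on $\mathbb P\times\mathbb P$. The latter must be entire in $s$, with $C^N$ norms growing polynomially in vertical strips.

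Expand that function in products of spherical harmonics. The coefficients decay faster than any power, so the lemma applies to $T_s\otimes T_s$ acting on symbols, with the pole orders doubled. Its bound is uniform in all four group arguments.

Assume for the rest of this section that $\chi$ vanishes near 0 and 1. Choose $\beta\in C_c^\infty(G)$ of integral 1, and set $\Psi=\Phi\,\beta(g)$, with $g=g(A,B)$ the frame in (2.2). The frame is equivariant under conjugation. Unfolding therefore turns (2.6) into

$$2\mathcal D_\chi(s)=\int_{\Gamma\backslash G}\sum_{A,B\in\Gamma}\Psi(g^{-1}Ag,\,g^{-1}Bg)\,dg.\tag{4.2}$$

We check that $\Psi$ is a symbol, treating each sign $\iota$ separately. With $u_i=e^{-t_i}$,

$$[A]=[g\,d(u_1)h^{-1}g^{-1}],\qquad[B]=[g\,h\,d(u_2)g^{-1}].\tag{4.3}$$

These formulas make sense for all real $u_i$ with $|u_1u_2|<1$. Both $AB$ and $BA$ then have eigenvalues of distinct modulus. Their ordered eigenlines depend smoothly on $([A],[B])$ and determine $g$ and $F$, and hence also $u_1$ and $u_2$. So (4.3) is a diffeomorphism between six-dimensional open sets.

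The weight $\beta\,\chi\,\sigma(t_1)\sigma(t_2)\kappa$ is independent of $u_i$ for small $u_i>0$. It therefore extends across $u_i=0$ to a smooth function of compact support in this chart. Finally,

$$e^{-st_1}=\|A\|^{-2s}\,\|g\,d(u_1)h^{-1}g^{-1}\|^{2s},$$

and similarly for $t_2$. Thus $\Psi$ is a symbol. This proves (c), and (a) for the present $\chi$.

### C. The pole at $s=1$

Write

$$T\otimes T=T\otimes T^0+T^0\otimes T-T^0\otimes T^0+(T-T^0)\otimes(T-T^0).$$

The last term is holomorphic at $s=1$. We insert the other three into (4.2).

By (A1) and (2.7), the term $T^0\otimes T^0$ gives

$$\frac{16}V\iint\chi(F)\,\kappa(L)\,e^{-sL}\sinh^2\frac L2\;L\;dL\,dF.\tag{4.4}$$

The term $T\otimes T^0$ unfolds to $V^{-1}\sum_{\{A\}}\int\Phi(A,B)\,dB$. Here $B$ is taken modulo conjugation by the centralizer of $A$ in $\Gamma$. The identity $A=1$ does not occur, because it has no representation (2.2).

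For given $A$ and $F$, Eq. (2.3) has two solutions $t_1=\pm t_A$ when $x^2>4F$, and none when $x^2<4F$. By (2.7) their weights add up to $\sigma(L-t_A)$. Equation (A2) then yields (4.4) with the factor $L$ replaced by $\sum_{\{A\}}W_A(F)\,\sigma(L-t_A)$. By symmetry, the term $T^0\otimes T$ has the same value.

For long orbits $t_A=\ell_A-\ln|F|+O(e^{-\ell_A})$. Since $\sigma'$ is even and has integral 1, the definition (3.1) gives

$$\sum_{\{A\}}W_A(F)\,\sigma(L-t_A)=L+\Theta(F)+O(e^{-\eta_0L}).$$

For large $L$ this is uniform on the support of $\chi$, because the finitely many singular $W_A$ then have weight 1. Up to a function holomorphic at $s=1$, we conclude that

$$2\mathcal D_\chi(s)=\frac4V\int\chi(F)\int_0^\infty e^{(1-s)L}\,[L+2\Theta(F)]\,dL\,dF.$$

This is (3.2).

## V. NARROW ENCOUNTERS

It remains to let $F$ approach $F_0=0$ or $F_0=1$. Put

$$\mu=e^{-m/2},\qquad v=(F-F_0)/\mu^2,\qquad\chi=w(v),$$

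where $w$ is supported in a fixed compact set not containing 0, and $m$ is large. We treat each sign $\nu$ of $v$ separately.

The two strands now stay close for a time $m$, which we remove with the matrix $D=a_{m/2}$. We also narrow the bump function. Write $g=\bar n(\mu\xi)n(\mu\zeta)a_\tau$ and take $\beta=e^m\beta_0(\xi,\zeta,\tau)$, with a fixed bump $\beta_0$ of integral $1/2$. Then $\beta$ has integral 1, and the matrices

$$g_-=D^{-1}gD=\bar n(\xi)n(\mu^2\zeta)a_\tau,\qquad g_+=DgD^{-1}=\bar n(\mu^2\xi)n(\zeta)a_\tau$$

are smooth down to $\mu=0$.

### A. Antiparallel strands

Let $F_0=0$, and put $q=t_1-m$, $r=t_2-m$. By (2.5), all contributing pairs have $q,r>-C$ for a constant $C$. We may therefore replace the cutoffs in $\Phi$ by $\sigma(q+C+1)\,\sigma(r+C+1)$. Introduce

$$Q=D^{-1}AD=g_-a_q(Dh^{-1}D)g_-^{-1},\qquad R=DBD^{-1}=g_+(DhD)a_r\,g_+^{-1}.$$

The classes $[Q]$ and $[R]$ are smooth functions of $\mu\ge0$ and of six parameters: $\xi$, $\zeta$, $\tau$, $\alpha=\sqrt{|v|}$, $u_1=e^{-q}$ and $u_2=e^{-r}$. At $\mu=0$,

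$$Q\propto\bar n(\xi)\begin{pmatrix}\nu\alpha&-\iota e^\tau\\ \iota u_1e^{-\tau}&0\end{pmatrix}\bar n(-\xi),\qquad R\propto n(\zeta)\begin{pmatrix}\alpha&\iota u_2e^\tau\\-\iota e^{-\tau}&0\end{pmatrix}n(-\zeta).$$

Hence

$$\Big(\frac{Q_{22}}{Q_{12}},\frac{\mathrm{Tr}\,Q}{Q_{12}},\frac{\det Q}{Q_{12}^2}\Big)=(\xi,\,-\nu\iota\alpha e^{-\tau},\,u_1e^{-2\tau}),$$

$$\Big(\frac{R_{22}}{R_{21}},\frac{\mathrm{Tr}\,R}{R_{21}},\frac{\det R}{R_{21}^2}\Big)=(-\zeta,\,-\iota\alpha e^{\tau},\,u_2e^{2\tau}).$$

These equations can be solved smoothly for the six parameters, for all real $u_i$. The parameters thus form a chart on $\mathbb P\times\mathbb P$ at $\mu=0$. On a fixed compact set they still do so for small $\mu$, with an inverse that is smooth in $\mu$.

We have $L=2m+q+r$. The argument of Sect. IV B therefore gives

$$\Psi(A,B)=e^{m(1-2s)}\,\Psi_m(Q,R).$$

The symbols $\Psi_m$ are bounded uniformly in $m$ and, for fixed $w$, converge to a symbol $\Psi_\infty$. Equation (4.2) becomes

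$$2\mathcal D_\chi(s)=e^{m(1-2s)}\int_{\Gamma\backslash G}(T_s\otimes T_s)\Psi_m\,(gD,gD;\,gD^{-1},gD^{-1})\,dg.\tag{5.1}$$

The lemma bounds the integrand uniformly in its arguments. On $\mathcal R_\eta$ we obtain

$$\mathcal D_\chi(s)=O\big(e^{m(1-2\mathrm{Re}\,s)}(1+|s|)^N\|w\|_{C^N}\big).\tag{5.2}$$

### B. Parallel strands

Let $F_0=1$. A loop may now be shorter than the encounter, so we use a frame adapted to $A$. Write $\ell,\ell'$ for the lengths of $A,B$, and consider the form

$$A=g\,a_\ell\,g^{-1},\qquad B=g\,\bar n(\mu c)\,a_t\,n(\mu b)\,g^{-1},\qquad|b|=|c|.\tag{5.3}$$

The last condition fixes the frame $g$, which replaces that of (2.2) in this subsection. With $\rho=1+e^{-\ell}(\mu^2bc+e^{-t})$, multiplication and (2.4) give

$$y=e^{t/2}(1+\mu^2bc+e^{-t}),\qquad z=e^{(\ell+t)/2}\rho,\qquad v=\frac{(1-e^{-\ell})^2\,bc}{\rho^2-4e^{-\ell-t}}.\tag{5.4}$$

For $\ell,t\ge\ell_*/2$ and bounded $bc$, the quantities $v/bc$, $L-\ell-t$ and $\ell'-t$ are therefore smooth functions of $(\mu^2bc,e^{-\ell},e^{-t})$. The first is bounded above and below by positive constants. The other two are $O(\mu^2)$.

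The pairs counted in (2.6) are exactly those of the form (5.3) with $t\ge\ell_*/2$, bounded $bc$, and $w(v)\neq0$. To see this, note that (2.3) gives $|t_1|=\ell+O(\mu^2)$ and $|t_2|=\ell'+O(\mu^2)$. The step functions thus simply select $t_1,t_2>0$, which is equivalent to $L=\ell+\ell'+O(\mu^2)$. This relation follows from (5.3).

Conversely, suppose that the relation holds. In a frame diagonalizing $A$,

$$B_{11}=\frac{z-e^{-\ell/2}y}{2\sinh(\ell/2)}=e^{\ell'/2}\big(1+O(\mu^2)\big),$$

and hence $B_{12}B_{21}=B_{11}(y-B_{11})-1=O(\mu^2)B_{11}^2$. This is the form (5.3), with $bc\ne0$ because $F\neq1$.

Each pair carries the weight $w(v)e^{-sL}$. We split it using $1=\sigma(\ell-m)+\sigma(m-\ell)$ and the same identity for $\ell'$. Three cases arise, which we estimate on $\mathcal R_\eta$.

*Both loops long.* Put

$$Q=D^{-1}AD^{-1}=g_-a_{\ell-m}\,g_+^{-1},\qquad R=D^{-1}BD^{-1}=g_-\bar n(c)\,a_{t-m}\,n(b)\,g_+^{-1}.$$

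With $u_1=e^{m-\ell}$ and $u_2=e^{m-t}$, we have at $\mu=0$

$$Q\propto\bar n(\xi)\,d(u_1)\,n(-\zeta),\qquad R\propto\bar n(\xi+e^{-\tau}c)\,d(u_2)\,n(e^\tau b-\zeta).$$

Now $\bar n(c)d(u)n(b)=\left(\begin{smallmatrix}1&b\\c&bc+u\end{smallmatrix}\right)$ is an affine chart on $\mathbb P$. For fixed signs of $b$ and $c$, the parameters $(\xi,\zeta,\tau,|b|,u_1,u_2)$ therefore form a chart on $\mathbb P\times\mathbb P$. By (5.4), the weight is uniformly smooth in this chart. The argument of Sect. V A gives the bound (5.2) again.

*One loop long.* By symmetry, let it be $B$. Fix a class $A=g_Aa_\ell g_A^{-1}$ with $\ell\le m+1$, and write the frame in (5.3) as $g_Aa_\tau$. The centralizer of $A$ shifts $\tau$ by multiples of $\ell_A^0$. For a bump $\beta_1$ on $\mathbb R$ of integral 1, the sum over $B$ modulo the centralizer equals

$$\int_0^{\ell_A^0}d\tau'\sum_{B\in\Gamma}\beta_1(\tau-\tau')\,w(v)\,e^{-sL}\,\sigma(m-\ell)\,\sigma(\ell'-m).$$

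In terms of

$$R=D^{-1}a_{-\tau'}g_A^{-1}Bg_Aa_{\tau'}D^{-1}=\bar n(e^{\tau'-\tau}c)\,a_{t-m}\,n(e^{\tau-\tau'}b),$$

the summand is $e^{-s(\ell+m)}\psi_s(R)$. By (5.4), the $C^N$ norms of $\psi$ are polynomial in $s$, uniformly in $A$ and $m$. The lemma bounds the total by $(1+|s|)^N\|w\|_{C^N}$ times

$$\sum_{\ell_A\le m+1}\ell_A^0\,e^{-(1/2+\eta)(\ell_A+m)}=O(e^{-2\eta m}).$$

*Both loops short.* Here we estimate absolute values and may assume $\ell\le\ell'\le m+1$. The matrix

$$a_{-t/2}\,\bar n(\mu c)\,a_t\,n(\mu b)\,a_{-t/2}=\bar n(\mu e^{t/2}c)\,n(\mu e^{t/2}b)$$

is bounded. As $(\tau,t)$ ranges over a unit square, $B$ thus stays in a two-sided translate of a fixed compact set. By cocompactness, such a set contains $O(1)$ elements of $\Gamma$. Each class $A$ therefore has $O(m\ell_A^0)$ partners $B$ modulo its centralizer.

The commutator $[A,B]$ lies in $\Gamma$ and has trace different from 2, so its trace is bounded away from 2. By (2.4), this forces $L\ge m-O(1)$. We also have $L\ge2\ell-1$. Hence $|e^{-sL}|=O(e^{-(1+\eta)\ell}e^{-\eta m/2})$, and the total is $O(m\,e^{-\eta m/2}\sup|w|)$.

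The three cases together give, on $\mathcal R_\eta$,

$$\mathcal D_\chi(s)=O\big(e^{-\eta m/4}(1+|s|)^N\|w\|_{C^N}\big).\tag{5.5}$$

### C. Summation over scales

Use a smooth partition of unity to write an admissible $\chi$ as a function vanishing near 0 and 1, plus pieces of the above form with integer $m\ge m_0$. Their functions $w$ satisfy $\|w\|_{C^N}=O(\|\chi\|_N)$. Section IV applies to every piece.

By (5.2) and (5.5), the sum over $m$ converges normally on compact subsets of every $\mathcal R_\eta$, and it obeys the bound in (a). Cauchy's formula on small circles around the $s_j$ shows that the poles remain at most double and that the principal parts add. Since $\Theta$ is locally integrable, the principal parts at $s=1$ add up to (3.2). This proves (a) and (b).

### D. Factorization

The bound in (d) is (5.2), so only (3.3) remains. For continuous $H$, mixing gives

$$\int_{\Gamma\backslash G}H(gD,gD^{-1})\,dg\to V^{-1}\iint H\qquad(m\to\infty),$$

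uniformly over compact families of functions $H$. Apply this to (5.1). Then $2e^{m(2s-1)}\mathcal D_\chi$ converges, locally uniformly away from the possible poles, to a meromorphic function. For $\mathrm{Re}\,s>1$ this function unfolds to

$$V^{-1}\sum_{\{A\},\{B\}}\ell_A^0\ell_B^0\,J(\ell_A,\ell_B),$$

where $J$ is the orbital integral of $\Psi_\infty$ in both variables. The identity does not contribute, since $Q_{12}$ and $R_{21}$ do not vanish on the support. The function $J$ is continuous, because the traces are comparable to the norms there.

To find $J$, integrate $\Psi_m$ against a test function of the two lengths $\ell,\ell'$ and use (A1). As $m\to\infty$, Eq. (2.3) gives $x^2\to|v|e^q$ and $y^2\to|v|e^r$. The resulting density in $(\ell,\ell')$ tends to

$$4\,(xy)^{2-2s}\tanh\frac\ell2\,\tanh\frac{\ell'}2\int w(v)|v|^{2s-2}dv,$$

where $x=2\cosh(\ell/2)$ and $y=2\cosh(\ell'/2)$. By Weyl's formula (Appendix A), this density also equals $16\sinh^2(\ell/2)\sinh^2(\ell'/2)\,J$. Solving for $J$ gives (3.3), and the theorem is proved. ∎

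## VI. THE CORRECTION AND THE QUANTUM LEVELS

### A. Analytic continuation

If the terms with negative radicand are retained, (3.1) defines a function holomorphic in $F$ off the cut $[\cosh^2(\ell_*/2),\infty)$. On the cut, our $\phi$ is the mean of its two boundary values.

The three corrections in (3.5) are thus real parts of a single analytic function, $\ln F+\phi(F)$. This is the exact form of the relation between crossings and avoided crossings found in [3], and it includes the parallel case. The density $P^p$ has an inverse-square-root singularity as $\delta$ approaches any orbit length from below.

For $F<1$, Appendix B gives

$$\Theta(F)=\ln\frac{|F|}{1-F}-\frac{\mathcal A}{4\pi(1-F)}+\pi\sum_{j\ge1}\frac{P_{-1/2+ir_j}(1-2F)}{\cosh\pi r_j},\tag{6.1}$$

where $P_\nu$ is the Legendre function. Its argument is $\cos\epsilon$ for crossings and $\cosh\delta$ for antiparallel avoided crossings.

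The approximation (1.1) replaces $\phi(F)$ by $\phi(0)=-2\ln(c/2)$. For wide antiparallel avoided crossings it would make $\Theta$ grow like $\delta$. The true $\Theta$ tends to zero (Appendix B).

Conversely, the term of order $L$ on any interval of angles determines the spectrum. Indeed, it fixes $\phi$ by analytic continuation. The singularities of $\phi$ lie at $F=\cosh^2(\ell_A/2)$, and their strengths give $\sum_{\ell_A=\ell}\ell_A^0$ for each length $\ell$. These numbers determine $Z'/Z$, and hence all the $\lambda_j$.

### B. Example: the regular octagon

Letting $F\to0$ in (6.1) identifies the constant in (1.1):

$$2\ln\frac c2=\frac{\mathcal A}{4\pi}-\sum_{j\ge1}\frac\pi{\cosh\pi r_j}.$$

The regular octagon has $\mathcal A=4\pi$. Its lowest published levels are $3.839$, $5.354$ and $8.250$, with multiplicities 3, 4 and 2 [15]. They contribute $0.049$, $0.021$ and $0.002$ to the sum, which gives $c\approx3.18$. The truncated orbit sum of [3] gave $3.16$.

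## APPENDIX A: MEASURES

We take $dg=2\,d\xi\,d\zeta\,d\tau$ for $g=\bar n(\xi)n(\zeta)a_\tau$. The product of the diagonal entries is $F=1+\xi\zeta$. In the coordinates $g=a_\tau h\,a_t$ we therefore have $dg=2\,dF\,d\tau\,dt$ for each sign $\iota$. For crossings this reads $\sin\epsilon\,d\epsilon\,d\tau\,dt$, which is the Liouville measure. Hence $V=2\pi\mathcal A$.

For a hyperbolic element $C=g\,a_Lg^{-1}$, Weyl's formula is $dC=4\sinh^2(L/2)\,dL\,d\dot g$. Here $d\dot g$ is the quotient measure on $G/\{a_t\}$. Take $C=AB$, use $dA\,dB=dC\,dB$, and apply the preceding coordinates to $g^{-1}Bg$. In the variables (2.2) this gives, for each $\iota$,

$$dA\,dB=8\sinh^2(L/2)\,dg\,dF\,dt_1\,dt_2.\tag{A1}$$

Now divide by Weyl's formula for $A$. Equation (2.3) gives $|dt_1/d\ell_A|=2\sinh(\ell_A/2)/\sqrt{x^2-4F}$. The coordinate along the centralizer of $A$ has period $\ell_A^0$. Integrating over it and adding the two signs $\iota$ leaves, on each branch $t_1=\pm t_A$, the measure

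$$16\sinh^2(L/2)\,W_A(F)\,dF\,dL.\tag{A2}$$

## APPENDIX B: THE CORRECTION FROM THE TRACE FORMULA

Let $K$ be even, and let $\tilde K(r)=\int K(t)e^{irt}dt$ be holomorphic and $O(|r|^{-3})$ in a strip wider than $|\mathrm{Im}\,r|\le1/2$. Selberg's formula [13] reads

$$\sum_{j\ge0}\tilde K(r_j)=-\frac{\mathcal A}{2\pi}\int_0^\infty\frac{K'(t)\,dt}{\sinh(t/2)}+\sum_{\{A\}}\frac{\ell_A^0K(\ell_A)}{2\sinh(\ell_A/2)}.$$

For $F<1$ put $K_F(t)=\frac12[\sinh^2(t/2)+1-F]^{-1/2}$, so that the orbit terms are the $W_A(F)$. Apply the formula to $K_F(t)\cosh^{-\eta}(t/2)$ and let $\eta\to0$.

The orbit sum and the term $j=0$ diverge separately. We have

$$\int_0^T2\cosh(t/2)\,K_F(t)\,dt=T-\ln(1-F)+o(1).$$

Abel summation thus shows that the orbit sum minus the term $j=0$ tends to $\phi(F)+\ln(1-F)$. The area term tends to $\mathcal A/[4\pi(1-F)]$.

The terms $j\ge1$ tend to

$$\tilde K_F(r_j)=\frac{\pi P_{-1/2+ir_j}(1-2F)}{\cosh\pi r_j},$$

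by the integral representation of the conical functions [16]. Dominated convergence applies to their sum. Indeed, the first three derivatives of the test function are uniformly $O(K_F)$, which gives a bound $O(|r_j|^{-3})$ for real $r_j$, and this is summable by Weyl's law. The finitely many imaginary $r_j$ with $j\ge1$ satisfy $|r_j|<1/2$. This proves (6.1).

The same estimates are uniform for $F\le0$. They bound the sum in (6.1) by a constant times $\int K_F(t)\,e^{(\theta-1/2)|t|}dt$, which tends to zero as $F\to-\infty$. So does $\Theta(F)$.
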